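\documentclass{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gam}{\gamma}
\renewcommand{\phi}{\varphi}
\newcommand{\gL}{\Lambda}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Rbar}{\bar{R}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\dLO}{d_\mathrm{LO}}
\newcommand{\sO}{\tilde{O}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Fast Decoding of General AG Codes\\ without Genus Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
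\maketitle

\begin{abstract}
Two decoding algorithms for general AG codes of length $n$ on a curve of genus $g$ are presented. The first is deterministic and decodes up to half of the order bound of Lee, Bras-Amor\'os, and O'Sullivan in $\sO(\gam^{\omega-1}(n+g))$ field operations, where $\gam$ is the least positive nongap at any chosen rational point and $\omega$ is the exponent of matrix multiplication. For general codes, this cost was previously known only for a radius $g/2$ short of half the designed distance. The second attains the Guruswami-Sudan radius with no genus penalty, for every multiplicity and list size, at a cost that depends on the gonality of the curve in place of $\gam$.
\end{abstract}

\section{Introduction}

Codes on algebraic curves go back to Goppa \cite{goppa}. Their first decoders \cite{justesen,sv} stop short of half the designed distance $d^*$ by an amount proportional to the genus $g$, now called the genus penalty. The penalty was removed by the use of several auxiliary divisors \cite{pellikaan,ehrhard} and by the majority voting of Feng and Rao \cite{fengrao} and Duursma \cite{duursma}. Voting even reaches half of the order bound, which may be well above $d^*$. For one-point codes of length $n$, the Berlekamp-Massey-Sakata algorithm performs the voting in about $\gam n^2$ operations \cite{sakata,hlp}, where $\gam$ is the least positive nongap at the distinguished point. Lee, Bras-Amor\'os, and O'Sullivan \cite{lbo} treated the general evaluation code $C_\calL(D,G)$, assuming $\deg G<n$ and a rational point $Q$ outside $D$. Their algorithm decodes up to half of an order bound $\dLO\ge d^*$, and takes $O((n+4g)(n+2g)g)$ multiplications for $g>0$.

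Faster algorithms came from Guruswami-Sudan decoding \cite{gs} combined with polynomial matrix arithmetic \cite{nb,brs}. For multiplicity $m$ and list size $\ell$, Beelen and Neiger \cite{bn} obtain the cost
\begin{equation}\label{eq:bn}
	\sO\bigl(m^2\ell^{\omega-1}\gam^{\omega-1}(n+g)+\ell^\omega\gam^\omega\bigr).
\end{equation}
These algorithms bring the penalty back. For $m=\ell=1$ the cost is $\sO(\gam^{\omega-1}(n+g))$, but the guaranteed radius is only $(d^*-1-g)/2$. In general the penalty is $g/m$. A bounded multiplicity makes up for it when $d^*$ is proportional to $n+g$, but not for codes of high rate. Beelen and Montanucci \cite{bm} divide the penalty by a power $p^e$ of the characteristic at the price of a factor $p^e$ in the running time, so that removing it costs a factor of order $g$. Panaccione \cite{panaccione} studied the same problem at Sudan's radius. The recent error-sensitive unique decoder of Li \cite{li} also works within the radius $(d^*-1-g)/2$.

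The goal of this paper is to show that the full radius costs no more than the penalized one, up to logarithmic factors. We first prove (Theorem~\ref{thm:A}) that every AG code can be decoded deterministically up to half of $\dLO$ in
\[
	\sO(\gam^{\omega-1}(n+g))
\]
operations. The two assumptions of \cite{lbo} are dropped. We then prove (Theorem~\ref{thm:B}) that for all $m\le\ell$, list decoding with no genus penalty takes
\[
	\sO\bigl((\ell\kappa)^{\omega-1}(m^2n+\ell(g+1))\bigr)
\]
operations apart from univariate root finding, where $\kappa\le\gam$ is the gonality of the curve. This is within \eqref{eq:bn} whenever $\ell=O(m^2)$.

The votes in our first algorithm are those of \cite{lbo}, and we justify them by the counting argument of \cite{fengrao,duursma}. The difficulty in speeding them up is that each vote changes the module on which the next one is taken. We write the whole state as a $2\times2$ matrix over a ring of periodic triangular matrices. In this form $k$ successive votes depend on only $k$ diagonals, and a half-gcd recursion in the style of \cite{bl,gjv} applies. The second algorithm does not vote. It adds interpolation conditions at auxiliary points so as to double the slack in the Guruswami-Sudan inequality, until the slack exceeds $g$. The closest ideas known to us are Ehrhard's adjustment of a divisor one point at a time \cite{ehrhard} and Johnsen's description of correctable errors by unstable vector bundles \cite{johnsen}.

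Section~\ref{sec:pre} fixes the notation, following \cite{lbo} where possible. The unique decoder is in Section~\ref{sec:unique} and the list decoder in Section~\ref{sec:list}. Examples are given in Section~\ref{sec:ex}, and the last section says what remains open.

\section{Preliminaries}\label{sec:pre}

Throughout, $X$ is a smooth, projective, geometrically irreducible curve of genus $g$ over a finite field $\F$. The divisor $D=P_1+\dots+P_n$ is a sum of distinct rational points, and $G$ is a divisor of degree $|G|$ whose support avoids $D$. The code is
\[
	C=C_\calL(D,G)=\ev(\calL(G)),\quad \ev(f)=(f(P_i))_{i=1}^n,
\]
and $d^*=n-|G|$. Differential codes are also of this form \cite[Prop.~2.2.10]{stichtenoth}. To exclude trivial codes we assume $C\ne0$ and $|G|\le n+2g-1$.

We count operations in $\F$ and on integers of logarithmic length. The symbol $\sO$ hides powers of $\log(n+g)$, and later of $\log(n+g+\ell)$. As in \cite{lbo,brs,bn}, data that do not depend on the received vector are precomputed. We fix $\omega\in[2,3]$ such that $k\times k$ matrices over $\F$ can be multiplied in $O(k^\omega)$ operations. Then $k\times k$ polynomial matrices of degree less than $L$ can be multiplied in $\sO(k^\omega L)$ operations \cite{ck}. Fast multiplication, division, evaluation, and interpolation of polynomials \cite{gg} are used freely.

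Let $Q$ be any rational point, possibly one of the $P_i$, and let $D'$ be $D$ with $Q$ removed if it occurs. Write $G=G_0+uQ$ with $u=v_Q(G)$. Put
\begin{gather*}
	R=\bigcup_{j}\calL(jQ),\qquad \Rbar=\bigcup_j\calL(G_0+jQ),\\
	J=\bigcup_j\calL(G_0-D'+jQ).
\end{gather*}
We call $\rho(f)=-v_Q(f)$ the order of $f$. Let $\gL$, $\bL$, and $\gL_J$ be the sets of orders of the nonzero elements of $R$, $\Rbar$, and $J$. The least positive element $\gam$ of $\gL$ is at most $g+1$.

Fix a local parameter $t$ at $Q$, and call a function monic if its expansion in $t$ has leading coefficient $1$. Choose a monic $x\in R$ of order $\gam$. For $j=k\gam-a$ with $0\le a<\gam$, let $\zeta_j=x^kt^a$. Then $\zeta_j$ is monic of order $j$, and $\zeta_{j+\gam}=x\zeta_j$. Every function $f$ has a unique expansion $\sum_{j\le\rho(f)}c_j\zeta_j$ at $Q$. We write $\langle f\rangle$ for the row $(c_j)_{j\in\Z}$, and the word coefficient always refers to this expansion.

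In each residue class modulo $\gam$, choose a monic element of $R$ of least order and multiply it by all powers of $x$, negative ones included. This gives monic functions $y_j$ of order $j$, for $j\in\Z$, such that $y_{j+\gam}=xy_j$ and $\set{y_j\mid j\in\gL}$ is a basis of $R$ over $\F$. Define $\phi_j$ for $\Rbar$ and $\eta_j$ for $J$ in the same way. Let $\Ap$ consist of the least element of $\gL_J$ in each class. Then $\set{\eta_j\mid j\in\Ap}$ is a basis of $J$ over $\F[x]$.

Let $S$ be the set of orders attained in $\calL(G)$ but not in $\calL(G-D)$. It has $\dim C$ elements, and no nontrivial combination of the $\phi_s$, $s\in S$, lies in $\calL(G-D)$. So the vectors $\ev(\phi_s)$, $s\in S$, form a basis of $C$. The message $(a_s)_{s\in S}$ is encoded as $\ev(\mu)$ with $\mu=\sum a_s\phi_s$. We set $a_s=0$ for $s\notin S$. Define
\begin{gather*}
	\nu(s)=\bigl|\set{j\in\gL\mid j+s\notin\gL_J}\bigr|+\iota(s),\\
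	\dLO=\min\set{\nu(s)\mid s\in S},
\end{gather*}
where $\iota(s)=1$ if $Q$ occurs in $D$ and $s=0$, and $\iota(s)=0$ otherwise. If $|G|<n$ and $Q$ is outside $D$, this is the bound of \cite{lbo}, whose index is our $s-u$.

\begin{prop}\label{prop:goppa}
We have $\dLO\ge d^*$.
\end{prop}

\begin{IEEEproof}
For large $j_0$, the Riemann-Roch theorem shows that $\gL$ has $j_0+1-g$ elements up to $j_0$, and that $\gL_J$ has $|G_0|-\deg D'+j_0+s+1-g$ elements up to $j_0+s$. Hence
\[
	\nu(s)\ge\deg D'-|G|+(u-s)+\iota(s).
\]
Every $s\in S$ satisfies $s\le u$, which settles the case $D'=D$. Otherwise $u=0$, $\deg D'=n-1$, and $\iota(s)-s\ge1$.
\end{IEEEproof}

Let $N=n+2g-1-|G_0|$, and let $K$ be the least power of two with $K\ge n+2g$. All elements of $S$ lie between $-|G_0|$ and $u\le N$, so that
\[
	S\subset\set{N,N-1,\dots,N-K+1}.
\]
By Riemann-Roch, $\gL_J$ contains all integers greater than $N$. Hence $j-\gam\le N$ for $j\in\Ap$.

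\begin{lem}\label{lem:lagrange}
For each $P_i$ in $D'$, there are $c_{ij}\in\F$ such that
\[
	\lambda_i=\frac{1}{x-x(P_i)}\sum_{j\in\Ap}c_{ij}\eta_j
\]
lies in $\Rbar$, equals $1$ at $P_i$, and vanishes at the other points of $D'$. Moreover $\rho(\lambda_i)\le N$.
\end{lem}

\begin{IEEEproof}
By Riemann-Roch some $\lambda\in\Rbar$ takes these values. With $\alpha=x(P_i)$, the function $(x-\alpha)\lambda$ is in $J$, and so equals $\sum_{j\in\Ap}p_j(x)\eta_j$ with $p_j\in\F[x]$. Take $c_{ij}=p_j(\alpha)$. Then $\lambda-\lambda_i\in J$, and $\rho(\lambda_i)\le\max\Ap-\gam\le N$.
\end{IEEEproof}

Let $v=\ev(\mu)+e$ be the received vector, and put
\[
	\theta_N=\sum_{P_i\ne Q}v_i\lambda_i.
\]
For $\theta\in\Rbar$, the interpolation module of $\theta$ is
\[
	I(\theta)=\set{(f,h)\in R\times\Rbar\mid h-f\theta\in J}.
\]

\section{Unique Decoding Algorithm}\label{sec:unique}

\subsection{Theory}

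We begin by restating the Gr\"obner basis iteration of \cite{lbo} in a periodic form. An \emph{$s$-basis} of $I(\theta)$ consists of vectors $\ff_j,\bg_j\in\F(X)^2$ for all $j\in\Z$, and of sets $A,B\subset\Z$, with the following properties.
\begin{itemize}
\item[(1)] $\ff_{j+\gam}=x\ff_j$ and $\bg_{j+\gam}=x\bg_j$. Each of $A$ and $B$ meets every class modulo $\gam$ in a set of the form $\set{j_0,j_0+\gam,j_0+2\gam,\dots}$.
\item[(2)] If $\ff_j=(f,h)$, then $f$ is monic of order $j$, and $\rho(h)\le j+s$.
\item[(3)] If $\bg_j=(f,h)$, then $\rho(h)=j$ and $\rho(f)<j-s$.
\item[(4)] The $\ff_j$ with $j\in A$ and the $\bg_j$ with $j\in B$ together form a basis of $I(\theta)$ over $\F$.
\end{itemize}
Since $\rho(\theta_N)\le N$, an $N$-basis of $I(\theta_N)$ is given by
\begin{equation}\label{eq:init}
	\ff_j=(y_j,y_j\theta_N),\ \ \bg_j=(0,\eta_j),\ \ A=\gL,\ \ B=\gL_J.
\end{equation}

\begin{lem}\label{lem:lead}
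Given an $s$-basis of $I(\theta)$, if $(f,h)\in I(\theta)$ has $f\neq0$ and $\rho(h)\le\rho(f)+s$, then $\rho(f)\in A$.
\end{lem}

\begin{IEEEproof}
Expand $(f,h)$ in the basis, and let $j$ be the largest index for which $\ff_j$ or $\bg_{j+s}$ occurs. If $\ff_j$ occurs, then $\rho(f)=j\in A$. If not, then $\rho(f)<j$ and $\rho(h)=j+s$, against the hypothesis.
\end{IEEEproof}

Let $b_j$ and $d_j$ be the coefficients of $\zeta_{j+s}$ in the second components of $\ff_j$ and $\bg_{j+s}$, respectively. They depend only on $j$ modulo $\gam$, and $d_j\ne0$. We call $j$ a \emph{voter} if $j\in A$ and $j+s\notin B$, and we call $b_j$ its vote.

Let $w\in\F$, with $w=0$ if $s\notin S$. Let $W$ be the set of voters with $b_j\ne w$. Put $\chi_j=1$ if $j$ is congruent modulo $\gam$ to an element of $W$, and $\chi_j=0$ otherwise. Denote by a hat the image under $(f,h)\mapsto(f,h-w\phi_sf)$, and define
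\begin{equation}\label{eq:step}
\begin{aligned}
	\ff'_j&=\hat\ff_j-\frac{b_j-w}{d_j}\,\hat\bg_{j+s},& A'&=A\setminus W,\\
	\bg'_{j+s}&=\chi_j\hat\ff_j+(1-\chi_j)\hat\bg_{j+s},& B'&=B\cup(W+s).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:step}
The data \eqref{eq:step} form an $(s-1)$-basis of $I(\theta-w\phi_s)$.
\end{prop}

\begin{IEEEproof}
The hat map is a bijection from $I(\theta)$ onto $I(\theta-w\phi_s)$. It preserves (1)--(3), leaves $d_j$ unchanged, and replaces $b_j$ by $b_j-w$.

In a class with $\chi_j=1$, the set $A$ starts earlier than $B-s$, and \eqref{eq:step} exchanges the two starting points. In the other classes the sets do not change. This gives (1). In $\ff'_j$ the coefficient of $\zeta_{j+s}$ in the second component cancels, while the first component stays monic of order $j$. This gives (2) for $s-1$. If $\chi_j=1$, then $b_j\ne w$, so the components of $\hat\ff_j$ have orders exactly $j$ and $j+s$. This gives (3) for $s-1$ when $\chi_j=1$, and (3) is clear when $\chi_j=0$.

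For (4), consider for each $j$ those of $\hat\ff_j,\hat\bg_{j+s}$ that belong to the basis. If $b_j=w$, nothing changes. If $b_j\ne w$ and $\chi_j=0$, the class of $j$ has no voter. Then $j\in A$ implies $j+s\in B$, so at most a multiple of one basis vector is subtracted from another. If $\chi_j=1$, then $j+s\in B$ implies $j\in A$. When both hold, the two vectors undergo an invertible transformation. When only $j\in A$ holds, we have $j\in W$, and $\hat\ff_j$ is renamed $\bg'_{j+s}$.
\end{IEEEproof}

Starting from \eqref{eq:init}, we apply \eqref{eq:step} for $s=N,N-1,\dots$ with values $w=w_s$. We obtain $s$-bases of $I(\theta_s)$, with sets $A_s$ and $B_s$, where $\theta_{s-1}=\theta_s-w_s\phi_s$. Each step adds to $B$ as many elements as it removes from $A$. Therefore
\begin{equation}\label{eq:count}
	A_s\subset\gL,\quad B_s\supset\gL_J,\quad |\gL\setminus A_s|=|B_s\setminus\gL_J|.
\end{equation}
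If $\iota(s)=1$ and $Q=P_i$, we count the received symbol $v_i$ as one additional vote at step $s$.

\begin{prop}\label{prop:vote}
Suppose $s\in S$ and $w_r=a_r$ for all $r>s$. Then the votes for $a_s$ outnumber all other votes together by at least $\nu(s)-2\wt(e)$.
\end{prop}

\begin{IEEEproof}
Let $e'$ be the restriction of $e$ to $D'$, and let $\delta$ be the common cardinality in \eqref{eq:count}. Apply \eqref{eq:step} with $w=a_s$, so that $W$ is the set of wrong voters. Put $\mu'=\sum_{r<s}a_r\phi_r$. Then $\theta_s-a_s\phi_s-\mu'=\theta_N-\mu$ takes the values $e'$ on $D'$. Hence, for each nonzero $\epsilon\in R$ vanishing on the support of $e'$, the pair $(\epsilon,\epsilon\mu')$ lies in $I(\theta_s-a_s\phi_s)$. As $\rho(\mu')\le s-1$, Lemma~\ref{lem:lead} gives $\rho(\epsilon)\in A'$. The functions $\epsilon$ form, with $0$, a subspace of codimension at most $\wt(e')$ in $R$. The $y_j$ with $j\in\gL\setminus A'$ are independent modulo this subspace, so
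\[
	\delta+|W|=|\gL\setminus A'|\le\wt(e').
\]
An element $j\in\gL$ with $j+s\notin\gL_J$ is a voter unless $j\in\gL\setminus A_s$ or $j+s\in B_s\setminus\gL_J$. So there are at least $\nu(s)-\iota(s)-2\delta$ voters. Among them, the right ones outnumber the wrong ones by at least
\[
	\nu(s)-\iota(s)-2\delta-2|W|\ge\nu(s)-\iota(s)-2\wt(e').
\]
This finishes the case $\iota(s)=0$. Let $\iota(s)=1$ and $Q=P_i$. Then $s=u=0$ and $\mu(Q)=a_0$. If $e_i=0$, the additional vote is right and raises the margin by one. If $e_i\ne0$, it lowers the margin by one, but $\wt(e')=\wt(e)-1$. Either way the claim follows.
\end{IEEEproof}

We now express many steps at once. Let $\calB$ be the ring of lower triangular $\Z\times\Z$ matrices $(c_{ij})$ over $\F$ with $c_{i+\gam,j+\gam}=c_{ij}$. Let $\Pi\in\calB$ have ones at the positions $(j,j-1)$ and zeros elsewhere. The two-sided ideal $\Pi^k\calB=\calB\Pi^k$ consists of the matrices whose first $k$ diagonals vanish. An element of $\calB$ modulo $\Pi^k$ is thus given by $\gam k$ field elements.

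For a function $\psi$, let $[\psi]$ be the matrix whose $i$th row is $\langle\zeta_i\psi\rangle$, so that $\langle f\psi\rangle=\langle f\rangle[\psi]$. The $i$th entry of $\langle h\rangle\Pi^s$ is the coefficient of $\zeta_{i+s}$ in $h$. In particular $[\psi]\Pi^s\in\calB$ if $\rho(\psi)\le s$. All matrix products below involve only finite sums.

We record the $s$-basis in a $2\times2$ block matrix $Z_s$. Row $j$ of the upper half is $(\langle f\rangle,\langle h\rangle\Pi^s)$ for $(f,h)=\ff_j$, and row $j$ of the lower half is the same expression for $(f,h)=\bg_{j+s}$. By (1)--(3), $Z_s\in\calB^{2\times2}$. The $b_j$ and $d_j$ are the main diagonals of the two right blocks, and hence are determined by $Z_s$ modulo $\Pi$. Let
\[
	T_s=\begin{pmatrix}1&0\\0&\Pi\end{pmatrix}
	\begin{pmatrix}1&-\diag((b_j-w_s)/d_j)\\ \diag(\chi_j)&\diag(1-\chi_j)\end{pmatrix},
\]
and let $T_{s,k}=T_{s-k+1}\cdots T_{s-1}T_s$. The blocks of $T_{s,k}$ vanish outside their first $k+1$ diagonals.

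\begin{prop}\label{prop:jump}
With $\psi=\sum_{s-k<r\le s}w_r\phi_r$, we have
\begin{equation}\label{eq:jump}
	Z_{s-k}=T_{s,k}\,Z_s
	\begin{pmatrix}1&-[\psi]\Pi^s\\0&1\end{pmatrix}
	\begin{pmatrix}1&0\\0&\Pi^{-k}\end{pmatrix}.
\end{equation}
Consequently $Z_{s-k}$ modulo $\Pi^k$ is determined by the first three factors modulo $\Pi^{2k}$.
\end{prop}

\begin{IEEEproof}
The second factor of $T_s$ performs the row operations in \eqref{eq:step}. The first factor renumbers the lower rows, as row $j$ must now hold $\bg'_{j+s-1}$. The hat maps act on columns, so they commute with these operations, and $k$ of them compose to $(f,h)\mapsto(f,h-\psi f)$. This is the third factor in \eqref{eq:jump}. The fourth changes $\langle h\rangle\Pi^s$ into $\langle h\rangle\Pi^{s-k}$. Finally, the first three factors are in $\calB^{2\times2}$, and $\calB\Pi^{2k}\Pi^{-k}=\calB\Pi^k$.
\end{IEEEproof}

\subsection{Algorithm}

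The procedure $\mathrm{Vote}(s,k)$, for $k$ a power of two, receives $Z_s$ modulo $\Pi^k$ and the sets $A_s,B_s$. It returns $w_s,\dots,w_{s-k+1}$, the matrix $T_{s,k}$, and the sets $A_{s-k},B_{s-k}$. Each set is stored as its $\gam$ starting points.

\paragraph{Initialization} Compute $Z_N$ modulo $\Pi^K$ from \eqref{eq:init}, and call $\mathrm{Vote}(N,K)$. The next two paragraphs define the procedure.

\paragraph{Voting} Suppose $k=1$. Read $b_j$ and $d_j$ from $Z_s$ modulo $\Pi$, and count the voters in each class modulo $\gam$. If $s\in S$ and some value has a strict majority of the votes, let $w_s$ be that value. Otherwise let $w_s=0$. Return $w_s$, $T_s$, and the sets given by \eqref{eq:step}.

\paragraph{Rebasing} Suppose $k=2h$. Call $\mathrm{Vote}(s,h)$. From its output, compute $Z_{s-h}$ modulo $\Pi^h$ by \eqref{eq:jump}, and call $\mathrm{Vote}(s-h,h)$. Return all the values $w_r$, the product $T_{s,k}=T_{s-h,h}T_{s,h}$, and the last pair of sets.

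\paragraph{Output} Output $(w_s)_{s\in S}$, and its encoding if desired.

\begin{prop}\label{prop:correct}
If $2\wt(e)<\dLO$, then $w_s=a_s$ for all $s\in S$.
\end{prop}

\begin{IEEEproof}
By Proposition~\ref{prop:jump} and induction on $k$, every call receives the correct truncation of $Z_s$. So the algorithm takes the same votes as the step-by-step iteration, for all $s$ from $N$ down to $N-K+1$. This range contains $S$. Now use Proposition~\ref{prop:vote} and descending induction on $s$.
\end{IEEEproof}

\subsection{Complexity}

We store the top $K$ coefficients of $t^\gam$, and of $y_j$, $\phi_j$, and $\eta_j$ for one $j$ in each class modulo $\gam$. We also store the constants $c_{ij}$ and $x(P_i)$, and the values on $D'$ of the $\gam$ functions $\phi_j$ with $j$ least in its class in $\bL$. These are $O(\gam(n+g))$ field elements. The first lemma parallels the multiplication of skew polynomials in \cite{cl}.

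\begin{lem}\label{lem:mult}
A product in $\calB$ modulo $\Pi^k$ takes $\sO(\gam^{\omega-1}k)$ operations.
\end{lem}

\begin{IEEEproof}
Suppose $k\le\gam$. We need $\gam$ consecutive rows of the product, and we compute them in $\lceil\gam/k\rceil$ groups of $k$ rows. The rows $i_0<i\le i_0+k$ involve only indices between $i_0-k$ and $i_0+k$. So each group is one matrix product of size $O(k)$, and the total is $O(\gam k^{\omega-1})\subset O(\gam^{\omega-1}k)$.

Suppose $k>\gam$. Cut into $\gam\times\gam$ blocks, the elements of $\calB$ are block Toeplitz and block lower triangular. They multiply as $\gam\times\gam$ matrices of power series, of which $\lceil k/\gam\rceil+1$ terms are needed. The cost is $\sO(\gam^\omega k/\gam)$.
\end{IEEEproof}

Adding up the matrices $w_r[\phi_r]$ in \eqref{eq:jump} one by one would be too slow. The next lemma avoids this. It uses the fact that multiplication by $x^{-1}$ shifts coefficients by $\gam$ places. Hence the top $k$ coefficients of the product of an expansion with a Laurent series in $x^{-1}$ come from one product of polynomials of degree less than $k$. We call this a \emph{short product}. It costs $\sO(k)$.

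\begin{lem}\label{lem:matrix}
Let $k\le K$ and $\rho(\psi)\le s$. From the coefficients of $\zeta_s,\dots,\zeta_{s-k+1}$ in $\psi$, the matrix $[\psi]\Pi^s$ modulo $\Pi^k$ can be computed in $\sO(\gam k)$ operations. If $\psi=\sum_{s-k<r\le s}w_r\phi_r$, these coefficients can be computed from the $w_r$ at the same cost.
\end{lem}

\begin{IEEEproof}
By periodicity we only need the rows $0,-1,\dots,1-\gam$. They consist of $k$ coefficients of each of $\psi,t\psi,\dots,t^{\gam-1}\psi$, starting at the orders $s,s-1,\dots,s-\gam+1$. Now
\[
	t\zeta_j=\begin{cases}
	\zeta_{j-1}&\text{if } j\not\equiv1\pmod\gam,\\
	x^{(j+\gam-1)/\gam}\,t^\gam&\text{if } j\equiv1\pmod\gam.
	\end{cases}
\]
So each row is obtained from the previous one by a shift and one short product with the stored expansion of $t^\gam$. For the second claim, write $\psi=\sum_{0\le a<\gam}p_a(x^{-1})\phi_{s-a}$, where the coefficients of the polynomials $p_a$ are the $w_r$. This is a sum of $\gam$ short products.
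\end{IEEEproof}

\begin{thm}\label{thm:A}
Let $C=C_\calL(D,G)$ be nonzero with $|G|\le n+2g-1$, and let $Q$ be any rational point. The above deterministic algorithm recovers the message and the codeword whenever $2\wt(e)<\dLO$, and in particular whenever $2\wt(e)<d^*$. It takes $\sO(\gam^{\omega-1}(n+g))$ operations.
\end{thm}

\begin{IEEEproof}
Correctness follows from Propositions~\ref{prop:correct} and~\ref{prop:goppa}. By Lemma~\ref{lem:lagrange},
\[
	\theta_N=\sum_{j\in\Ap}r_j(x)\eta_j,\qquad r_j(x)=\sum_{P_i\ne Q}\frac{v_ic_{ij}}{x-x(P_i)},
\]
and every summand $r_j(x)\eta_j$ has order at most $N$. Adding the fractions along a binary tree, we expand each $r_j$ to $K$ terms in $x^{-1}$ in $\sO(K)$ operations. Then $\gam$ short products give the coefficients of $\zeta_N,\dots,\zeta_{N-K+1}$ in $\theta_N$. The upper right block of $Z_N$ is the upper left block times $[\theta_N]\Pi^N$, and the other blocks are stored. By Lemmas~\ref{lem:mult} and~\ref{lem:matrix}, the initialization takes $\sO(\gam^{\omega-1}K)$ operations.

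A call with $k=1$ finds a weighted majority among at most $\gam+1$ values, and takes $\sO(\gam)$ operations. A call with $k>1$ makes two recursive calls, uses Lemma~\ref{lem:matrix} once, and forms a bounded number of products in $\calB$ modulo $\Pi^{k+1}$. Outside the recursive calls it therefore takes $\sO(\gam^{\omega-1}k)$ operations. Each of the $1+\log_2K$ levels costs $\sO(\gam^{\omega-1}K)$, and $K<2(n+2g)$.

Finally, the codeword is obtained by evaluating at the points $x(P_i)$ the $\gam$ polynomial coordinates of $\mu$, which have degree at most $|G|/\gam$. This takes $\sO(\gam(n+g))$ operations. If $Q$ occurs in $D$, the symbol at $Q$ is $a_0$.
\end{IEEEproof}

The proof remains valid if $S$ is replaced by any nonempty subset. So the theorem also covers the improved codes spanned by the $\ev(\phi_s)$ with $\nu(s)$ above a given threshold.

\section{List Decoding Algorithm}\label{sec:list}

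The cost in Theorem~\ref{thm:A} is governed by $\gam$, which equals $g+1$ unless $Q$ is a Weierstrass point. We now replace $\gam$ by the gonality $\kappa\le\gam$, the least degree of a nonconstant function in $\F(X)$. At the same time we pass to list decoding. From here on $x$ denotes a function of degree $\kappa$, and the point $Q$ and the notation attached to it are no longer used.

Assume $0\le|G|<n$. Fix integers $1\le m\le\ell$ and $\tau\ge0$, put $r=\ell+1$, and suppose
\begin{equation}\label{eq:radius}
	m(n-\tau)>\frac{\ell}{2}|G|+\frac{m(m+1)}{2r}\,n.
\end{equation}
This is the Guruswami-Sudan condition in genus zero. In genus $g$ the usual dimension count needs an extra $g$ on the right. For $m=\ell=1$, \eqref{eq:radius} reads $2\tau<d^*$. We call $f\in\calL(G)$ \emph{close} if $\ev(f)$ is within distance $\tau$ of $v$.

\subsection{Theory}

Let $\varrho=2+\lceil\log_2(r(g+1))\rceil$. Being of least degree, $x$ is not a $p$th power, so it is separating and ramifies at $O(g+\kappa)$ points. As in \cite{brs}, we extend the constant field. By the Hasse-Weil bound, after an extension of degree $O(\log(n+g+\ell))$ and a fractional linear change of $x$, we may assume the following.
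\begin{itemize}
\item The pole divisor $H$ of $x$ avoids $D$.
\item There are $\varrho(2g+\kappa)$ rational points outside $D$, called \emph{auxiliary}, at which $x$ takes distinct finite values.
\item There is a further rational point $P_0$ at which $x$ is a local parameter.
\end{itemize}
By weak approximation we may also move $G$ off $P_0$ and the auxiliary points, by adding the divisor of a function that equals $1$ on $D$. This does not change the code. The extension changes costs only by logarithmic factors, and the original codewords are the new codewords with entries in the original field. We keep the name $\F$.

Let $\calP$ be the $\F[x]$-module of polynomials $\Psi=\sum_{i=0}^\ell\Psi_iz^i$ with $\Psi_i\in\bigcup_k\calL(kH-iG)$. We say $\Psi$ has \emph{weight at most $k$} if $\Psi_i\in\calL(kH-iG)$ for all $i$. In that case $\Psi(f)\in\calL(kH)$ for all $f\in\calL(G)$.

A \emph{system} is a triple $(\calM,c,\beta)$, where $\calM$ is an $\F[x]$-submodule of $\calP$ defined by $c$ linear conditions and $\beta$ is an integer, with the following property. For each close $f$ there is an effective divisor $\Gamma_f$ of degree at least $\beta$, supported on $D$ and on the auxiliary points used so far, such that $\Psi(f)$ vanishes on $\Gamma_f$ for all $\Psi\in\calM$. The \emph{gap} of the system is
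\[
	\Delta=\beta-\frac{\ell}{2}|G|-\frac{c}{r}.
\]

The initial system is that of \cite{gs}. For $1\le i\le n$ and $0\le a<m$, we require the coefficient of $(z-v_i)^a$ in $\Psi$ to vanish to order $m-a$ at $P_i$. Then $\Psi(f)$ vanishes to order $m$ at each $P_i$ with $f(P_i)=v_i$. So we may take $c=nm(m+1)/2$ and $\beta=m(n-\tau)$. The gap is positive by \eqref{eq:radius}, and $r\Delta$ is an integer. Hence $\Delta\ge1/r$.

Given a system with $\Delta>0$, let $k$ be the least integer with $k\kappa\ge\beta+2g-1$, and put
\[
	N=k\kappa-\beta+1,\quad\text{so that}\quad 2g\le N<2g+\kappa.
\]
Take unused auxiliary points $Q_1,\dots,Q_N$, and write $\Psi|_{Q_j}=(\Psi_0(Q_j),\dots,\Psi_\ell(Q_j))\in\F^r$. Let $V_0$ be the space of all $\Psi\in\calM$ of weight at most $k$. For $1\le j\le N$, define
\begin{align*}
	V_j&=\set{\Psi\in V_{j-1}\mid \Psi|_{Q_j}=0},\\
	W_j&=\set{\Psi|_{Q_j}\mid\Psi\in V_{j-1}}.
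\end{align*}
Finally let
\begin{equation}\label{eq:new}
\begin{aligned}
	\calM'&=\set{\Psi\in\calM\mid\Psi|_{Q_j}\in W_j\text{ for }1\le j\le N},\\
	c'&=c+\textstyle\sum_{j}(r-\dim W_j).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:double}
Every $\Psi\in V_N$ satisfies $\Psi(f)=0$ for all close $f$. If $V_N=0$, then $\Delta\le g$, and $(\calM',c',\beta+g)$ is a system with $c'\le c+rg$ and with gap at least $2\Delta$.
\end{prop}

\begin{IEEEproof}
If $\Psi\in V_j$ and $f$ is close, then
\begin{equation}\label{eq:space}
	\Psi(f)\in\calL(kH-\Gamma_f-Q_1-\dots-Q_j).
\end{equation}
For $j=N$ the divisor has degree at most $k\kappa-\beta-N=-1$. This proves the first claim.

Suppose $V_N=0$. Then $\sum_j\dim W_j=\dim V_0$, and by Riemann's inequality,
\[
	\dim V_0\ge\sum_{i=0}^\ell(k\kappa-i|G|+1-g)-c=r(N-g+\Delta).
\]
Therefore
\begin{equation}\label{eq:price}
	0\le c'-c=rN-\dim V_0\le r(g-\Delta).
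\end{equation}
In particular $\Delta\le g$ and $c'\le c+rg$.

Fix a close $f$. Call $j$ \emph{good} if the vector $(1,f(Q_j),\dots,f(Q_j)^\ell)$ is orthogonal to $W_j$, and \emph{bad} otherwise. For each bad $j$ there is $\Psi\in V_{j-1}$ such that $\Psi(f)$ does not vanish at $Q_j$. By \eqref{eq:space} this function lies in $\calL(kH-\Gamma_f)$ and vanishes at $Q_1,\dots,Q_{j-1}$. So the functions obtained from the different bad $j$ are linearly independent. As $\deg(kH-\Gamma_f)\le N-1$ and $N-1\ge2g-1$, the Riemann-Roch theorem gives
\[
	\dim\calL(kH-\Gamma_f)\le N-g.
\]
Thus at least $g$ indices are good. If $j$ is good, then $\Psi(f)$ vanishes at $Q_j$ for every $\Psi\in\calM'$. Adding the good points to $\Gamma_f$, we see that $(\calM',c',\beta+g)$ is a system. By \eqref{eq:price}, its gap is
\[
	\Delta+g-\frac{c'-c}{r}\ge2\Delta.
\]
\end{IEEEproof}

Note that the good points are unknown to the decoder and depend on $f$, whereas $\calM'$ is computable and serves all close $f$ at once.

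\subsection{Algorithm}

\paragraph{Initialization} Set up the initial system from $v$.

\paragraph{Doubling} Choose $k$ and $Q_1,\dots,Q_N$ as above. If $V_N\ne0$, take a nonzero $\Psi\in V_N$ and go to the next step. Otherwise compute the $W_j$, replace the system by $(\calM',c',\beta+g)$, and repeat this step.

\paragraph{Output} Find the roots of $\Psi$ in $\calL(G)$, and output those that are close.

\begin{prop}\label{prop:rounds}
The algorithm outputs all close functions, and there are at most $\ell$ of them. It performs at most $\varrho$ rounds of Doubling. Throughout, $c\le nm(m+1)/2+\varrho rg$ and $\beta\le mn+\varrho g$.
\end{prop}

\begin{IEEEproof}
If the $i$th round has $V_N=0$, then $2^{i-1}/r\le\Delta\le g$ by Proposition~\ref{prop:double}, and so $i<\varrho$. In particular the auxiliary points do not run out. The remaining claims follow from the same proposition and $\deg_z\Psi\le\ell$.
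\end{IEEEproof}

\subsection{Complexity}

For every divisor $F$ there are functions $b_1,\dots,b_\kappa$ and integers $d_1,\dots,d_\kappa$ such that $\set{x^jb_h\mid 0\le j\le k-d_h}$ is a basis of $\calL(kH+F)$ for all $k\in\Z$ \cite{hess}. We precompute these for $F=G$ and for $F=-iG$, $0\le i\le\ell$. This identifies $\calP$ with $\F[x]^M$, where $M=r\kappa$. The weight becomes the shifted degree
\[
	\deg_dp=\max_i(\deg p_i+d_i)
\]
for a fixed $d\in\Z^M$. If $\Psi$ corresponds to the row $p$, then $\Psi|_{Q_j}=p(\alpha_j)E_j$, where $\alpha_j=x(Q_j)$ and $E_j\in\F^{M\times r}$ is precomputed.

We use the following result of Jeannerod, Neiger, Schost, and Villard \cite[Thm.~1.3 and Lemma~2.1]{jnsv}.

\begin{prop}\label{prop:popov}
Suppose given a shift $d\in\Z^M$ and a homomorphism from $\F[x]^M$ to a direct sum, of dimension $\sigma$ over $\F$, of modules $\F[x]/(x-\alpha)^h$. The $d$-Popov basis $P\in\F[x]^{M\times M}$ of the kernel can be computed deterministically in $\sO(M^{\omega-1}(\sigma+M))$ operations. Its column degrees $\delta_1,\dots,\delta_M$ have sum at most $\sigma$.
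\end{prop}

We need two standard properties of the Popov basis. First, $\deg_d(pP)=\deg_{d'}p$ for every row $p$, where $d'$ lists the $d$-degrees of the rows of $P$. Second, division by the rows of $P$ turns any $p$ into a vector of no larger $d$-degree whose $i$th entry has degree less than $\delta_i$ for all $i$. The next lemma is a simple case of the residual computation used in \cite{jnsv}.

\begin{lem}\label{lem:residual}
Let the column degrees of $P\in\F[x]^{M\times M}$ have sum at most $\sigma$. For distinct $\alpha_1,\dots,\alpha_N\in\F$ and any $E_j\in\F^{M\times r}$, all the products $P(\alpha_j)E_j$ can be computed in $\sO(M^{\omega-1}(\sigma+rN+M))$ operations.
\end{lem}

\begin{IEEEproof}
Let $L=1+\lceil(\sigma+rN)/M\rceil$. Writing each column of $P$ in base $x^L$ gives a matrix $\bar P$ of degree less than $L$ with at most $2M$ columns. Then $P(\alpha_j)E_j=\bar P(\alpha_j)\bar E_j$, where the rows of $\bar E_j$ are rows of $E_j$ multiplied by powers of $\alpha_j^L$. Since $N/\kappa=rN/M\le L$, the points can be divided into $\kappa$ groups of at most $L$ points. For each group, interpolate the $\bar E_j$ by a polynomial matrix with $r$ columns and degree less than $L$. Place these matrices side by side, multiply by $\bar P$, and evaluate each block at the points of its group. The cost is $\sO(M^\omega L)$.
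\end{IEEEproof}

\begin{lem}\label{lem:flag}
Let $\alpha_j$ and $E_j$ be as in Lemma~\ref{lem:residual}, let $d\in\Z^M$, and let
\[
	U_j=\set{p\mid\deg_dp\le0,\ p(\alpha_i)E_i=0\text{ for }i\le j}.
\]
Bases of all the spaces $\set{p(\alpha_j)E_j\mid p\in U_{j-1}}$, $1\le j\le N$, can be computed in $\sO(M^{\omega-1}(rN+M))$ operations.
\end{lem}

\begin{IEEEproof}
Suppose first $N\le\kappa$, so that $rN\le M$. Compute the $d$-Popov basis of the kernel of the map $p\mapsto(p(\alpha_j)E_j)_{j}\in\F^{rN}$. By the division property, the image of $U_0$ is spanned by the images of the vectors $x^h\mathbf{e}_i$ with $0\le h<\delta_i$ and $h+d_i\le0$, where $\mathbf{e}_i$ is the $i$th unit vector. There are at most $M$ of these. Put their images in row echelon form. The rows with pivot in the $j$th block of $r$ columns, restricted to that block, form a basis of the $j$th space. The cost is $\sO(M^\omega)$.

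Suppose $N>\kappa$. Treat the first $\lceil N/2\rceil$ points recursively, and compute the $d$-Popov basis $P$ of the vectors with $p(\alpha_i)E_i=0$ at these points. Such vectors are the $p'P$, and $\deg_d(p'P)=\deg_{d'}p'$. So the remaining spaces are those of the same problem for the remaining points, with the shift $d'$ and the matrices $P(\alpha_j)E_j$. By Proposition~\ref{prop:popov} and Lemma~\ref{lem:residual}, the work outside the two recursive calls is $\sO(M^{\omega-1}rN)$. There are $O(\log N)$ levels and $O(N/\kappa)$ leaves, and $M^\omega N/\kappa=M^{\omega-1}rN$.
\end{IEEEproof}

Let $\mathsf{R}(\ell)$ be the cost of finding the roots of a polynomial of degree at most $\ell$ in the extended field $\F$. A Las Vegas algorithm gives $\mathsf{R}(\ell)=\sO(\ell\log|\F|)$ \cite{gg}, and for $\ell=1$ one division suffices. The last step of our algorithm follows the method of \cite{brs}.

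\begin{lem}\label{lem:roots}
The Output step takes
\[
	\sO\bigl((\ell\kappa+\mathsf{R}(\ell))(mn+g+\ell)+\ell\kappa^{\omega-1}(n+g)\bigr)
\]
operations.
\end{lem}

\begin{IEEEproof}
Let $\pi=k\kappa+\ell(|G|+1)$. By \eqref{eq:radius} we have $\ell|G|<2mn$, so $\pi=\sO(mn+g+\ell)$ by Proposition~\ref{prop:rounds}. Using stored expansions of the basis functions at $P_0$, we expand the $\Psi_i$ in $\F[[x]]$ modulo $x^\pi$ in $\sO(M\pi)$ operations. A nonzero $\Psi_i$ vanishes at $P_0$ to order at most $k\kappa<\pi$.

Neiger, Rosenkilde, and Schost \cite[Thm.~1.2 and Sec.~2]{nrs} compute, in $\sO(\ell\pi)+O(\pi\mathsf{R}(\ell))$ operations, at most $\ell$ classes $\vartheta+x^h\F[[x]]$ whose union is the set of roots of $\Psi$ modulo $x^\pi$. For each class, $\Psi(\vartheta+x^hz)\equiv0\pmod{x^\pi}$ as a polynomial in $z$. Its leading coefficient is $x^{ih}\Psi_i$ with $i=\deg_z\Psi$. So $k\kappa+\ell h\ge\pi$, that is, $h\ge|G|+1$. Hence every root of $\Psi$ in $\calL(G)$ is congruent modulo $x^{|G|+1}$ to one of the $\vartheta$.

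Let $b_i$ and $d_i$ be the basis data for $F=G$. For each $\vartheta$, consider the vectors $(p_0,\dots,p_\kappa)$ with
\[
	p_0\vartheta\equiv\sum_{i=1}^\kappa p_ib_i\pmod{x^{|G|+1}}
\]
whose degree for the shift $(0,d_1,\dots,d_\kappa)$ is at most $0$. For such a vector, $p_0$ is constant and $\sum p_ib_i\in\calL(G)$. If $p_0=0$, the vector is zero, because $\calL(G-(|G|+1)P_0)=0$. So these vectors form a space of dimension at most one. Proposition~\ref{prop:popov} finds it, and with it the function $f\in\calL(G)$ congruent to $\vartheta$ if there is one, in $\sO(\kappa^{\omega-1}(n+\kappa))$ operations. Evaluating $f$ on $D$ to test whether it is close takes $\sO(\kappa n)$ operations.
\end{IEEEproof}

\begin{thm}\label{thm:B}
Let $X$ have gonality $\kappa$, let $0\le|G|<n$, and let $1\le m\le\ell$ and $\tau\ge0$ satisfy \eqref{eq:radius}. All codewords of $C_\calL(D,G)$ within distance $\tau$ of $v$ can be found in
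\[
	\sO\bigl((\ell\kappa)^{\omega-1}(m^2n+\ell(g+1))\bigr)
\]
deterministic operations, plus $\sO((mn+g+\ell)\mathsf{R}(\ell))$ operations for univariate root finding. In particular, $\lfloor(d^*-1)/2\rfloor$ errors can be corrected deterministically in $\sO(\kappa^{\omega-1}(n+g))$ operations.
\end{thm}

\begin{IEEEproof}
Each condition of a system has the form required by Proposition~\ref{prop:popov}. Indeed, the local ring at $P_i$ modulo a power of its maximal ideal is killed by a power of $x-x(P_i)$, so it is a direct sum of modules $\F[x]/(x-x(P_i))^h$. We fix these decompositions in advance and store the coordinates of the basis functions. The coefficient of $(z-v_i)^a$ in $\Psi$ is $\sum_j\binom{j}{a}v_i^{j-a}\Psi_j$, so the initial conditions are set up in $\sO(Mm^2n)$ operations. The conditions added in \eqref{eq:new} are $p(\alpha_j)E_jw=0$, for $w$ in a basis of $W_j^\perp$. Given the $W_j$, they are formed in $\sO(N\kappa r^\omega)$ operations.

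In each round, compute the $d$-Popov basis for the $c$ current conditions together with the $rN$ conditions $p(\alpha_j)E_j=0$. Then $V_N\ne0$ if and only if some row has $d$-degree at most $k$, and such a row gives $\Psi$. If there is none, compute the $d$-Popov basis $P$ of $\calM$ and the matrices $P(\alpha_j)E_j$. Lemma~\ref{lem:flag}, applied to these matrices and the shift $(d'_i-k)_i$, gives the $W_j$. A round therefore takes $\sO(M^{\omega-1}(c+rN+M))$ operations.

By Proposition~\ref{prop:rounds} and $\kappa\le g+1$, we have $c+rN+M=\sO(m^2n+\ell(g+1))$, and the number of rounds is logarithmic. Lemma~\ref{lem:roots} accounts for the rest. The last statement is the case $m=\ell=1$.
\end{IEEEproof}

\section{Examples}\label{sec:ex}

The figures below are consequences of the theorems, with $\omega<2.38$. The algorithms have not been implemented.

\subsection{Hermitian Codes}

On the Hermitian curve over $\F_{q^2}$ we have $g=q(q-1)/2$ and $\gam=q$. Take $n$ of order $q^3$. Theorem~\ref{thm:A} gives the cost
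\[
	\sO(n^{(\omega+2)/3})\subset O(n^{1.46})
\]
uniformly in $G$, and $D$ may contain all $q^3+1$ rational points. The bound of \cite{lbo} is $O(n^{8/3})$, and that of \cite{sakata} for one-point codes is $O(n^{7/3})$. For the usual one-point codes of length $q^3$, $\dLO$ is the Andersen-Geil bound \cite{ag}, which equals the true minimum distance \cite{geil}. So all these codes are decoded up to half their minimum distance in subquadratic time. This includes the codes with $d^*\le g$, for which the radius $(d^*-1-g)/2$ is negative.

\subsection{Codes on Suzuki Curves}

For the Suzuki curve over $\F_q$, we have $\gam=q$ and $g=\Theta(q^{3/2})$. For $n$ of order $q^2$, the bound $O(n^{11/4})$ of \cite{lbo} becomes $\sO(n^{(\omega+1)/2})\subset O(n^{1.69})$.

The two-point code over $\F_8$ studied in \cite{lbo} has $n=63$, $|G|=39$, $g=14$, and $\dLO=25$. Theorem~\ref{thm:A} corrects $12$ errors, while $\lfloor(d^*-1-g)/2\rfloor=4$. For $m=12$, $\ell=15$, and $\tau=13$, the two sides of \eqref{eq:radius} are $600$ and $599\frac58$. The usual count needs a gap above $14$. Our initial gap is $3/8$, and since $2^6\cdot3/8>14$, the list decoder stops within seven rounds.

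\subsection{Hyperelliptic Codes}

Let $X$ be the curve $y^2=f(x)$ in odd characteristic, with $f$ irreducible of degree $2g+2$ and $g\ge2$. No Weierstrass point is rational over an extension of degree less than $2g+2$, so $\gam=g+1$ at every point over such an extension. The bound \eqref{eq:bn} for $m=\ell=1$ is then $\sO(g^{\omega-1}(n+g))$. As $\kappa=2$, Theorem~\ref{thm:B} corrects $\lfloor(d^*-1)/2\rfloor$ errors in quasi-linear time $\sO(n+g)$.

\section{Remarks}

We have shown that majority voting up to half of $\dLO$ is as fast as the penalized decoder of \cite{brs}, and that the Guruswami-Sudan radius needs no genus penalty. In geometric terms, a system describes a vector bundle of rank $r$ on $X$, each close function gives a quotient line bundle, and $\Delta$ bounds from below the difference of their slopes. Proposition~\ref{prop:double} is an elementary modification that doubles this bound.

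We do not reach half the true minimum distance for all AG codes. Order bounds that use several points \cite{beelen,dp} can exceed $\dLO$, and we do not know how to decode up to them at the cost of Theorem~\ref{thm:A}. Nor do we know whether the radius of Theorem~\ref{thm:A} can be combined with the cost $\sO(\kappa^{\omega-1}(n+g))$ of Theorem~\ref{thm:B}, since the first theorem relies on a function whose only pole is $Q$. Whether the factor $\kappa^{\omega-1}$ can be avoided altogether is also left open.

\end{document}
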